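\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[a4paper,ignoreall]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Result}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\gf}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}

\begin{document}

\title[Quadratic Polynomials with no Zeros and APN Functions]
{A Short Proof for a Class of Quadratic Polynomials with no Zeros
and the Associated APN Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bracken, Tan and Tan constructed coefficients $c$ for which
$y^{2^s+1}+cy^{2^s}+c^{2^k}y+1$ has no zeros in $\gf_{2^{2k}}$, where $k$ is
even, $3\nmid k$ and $\gcd(s,2k)=1$. This yields an infinite family of
$5$-term APN functions. We give a short, self-contained proof of their theorem,
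with the same coefficients. The existence of the coefficients is reduced to the
fact that some solution of $z^{2^k}+z=1$ is a non-cube, and this follows from
the degree of a single polynomial. The proof works for every even $k$, and it
shows that $c$ may be taken in the form $u^{2^s}+u^{2^s-1}+u^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ and $s$ be positive integers. We put $q=2^k$, $r=2^s$, $\K=\gf_q$ and
$\LL=\gf_{q^2}$, and we write $\bar x=x^q$ for $x\in\LL$. This paper concerns
the polynomial
\[
  G_c(y)=y^{r+1}+cy^r+\bar c\,y+1,\qquad c\in\LL,
\]
and the problem of choosing $c$ so that $G_c$ has no zeros in $\LL$.

The problem comes from cryptography. A function $F:\LL\to\LL$ is
\textit{almost perfect nonlinear} (APN) if $F(x+a)+F(x)=b$ has at most two
solutions $x$ whenever $a,b\in\LL$ and $a\ne0$. Such functions offer the best
possible resistance to differential attacks \cite{nyberg}. Budaghyan and Carlet
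gave the following conditional construction.

\begin{result}[{\cite[Theorem 2]{BC}}]
  \label{bc}
  Let $\gcd(s,k)=1$, $c\in\LL$ and $d\in\LL\setminus\K$. If $G_c$ has no zero
  $y$ with $y^{q+1}=1$, then
  \[
    x(x^r+x^q+cx^{qr})+x^r(\bar c\,x^q+dx^{qr})+x^{qr+q}
  \]
  is APN on $\LL$.
\end{result}

They found suitable $c$ by computer. The first construction valid for infinitely
many fields is due to Bracken, Tan and Tan, who worked with a $5$-term version
of the function. Their main theorem, together with the lemma which supplies its
coefficients, reads as follows.

\begin{result}[{\cite[Lemma 1 and Theorem 2]{BTT}}]
  \label{btt}
  Let $k$ be even, $3\nmid k$ and $\gcd(s,2k)=1$, and let $\omega\in\LL$ have
  order $3$. Then there are $\beta,\gamma\in\LL^*$ with
  \begin{equation}
    \label{pair}
    \gamma^{r+1}+\omega\beta^{r+1}=1,\qquad \gamma^{q-1}\ne\beta^{q-1}.
  \end{equation}
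  For any such $\beta,\gamma$, put
  \begin{equation}
    \label{coef}
    c=\gamma^{r+q}+\omega\beta^{r+q}.
  \end{equation}
  Then $G_c$ has no zeros in $\LL$, and for every $\delta\in\LL\setminus\K$ the
  function
  \begin{equation}
    \label{F}
    F(x)=x^{r+1}+x^{qr+q}+cx^{qr+1}+\bar c\,x^{q+r}+\delta x^{q+1}
  \end{equation}
  is APN on $\LL$.
\end{result}

The longest step in \cite{BTT} is the existence of $\beta$ and $\gamma$. It
begins with a search for a relation between three cubes, some inside $\K$ and
some outside. It then tries two constructions and shows that they cannot both
fail.

Several authors have returned to the question. Qu, Tan and Li \cite{QTL} obtained
polynomials $G_c$ with no zeros for all even $k$. (We know their paper only from
its abstract and from the account in \cite{gologlu}.) Bluher \cite{bluher}
proved that the condition on $G_c$ in Result \ref{bc} can be met if and only if
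$k>1$ and $s/k$ is not an odd integer. She bounds the union of $q+1$ sets of bad
coefficients by analysing their overlaps in several cases. The argument does not
produce a coefficient, and it concerns only the zeros with $y^{q+1}=1$.
G\"olo\u{g}lu \cite{gologlu} characterized, constructed and counted all $c$
satisfying that condition, by means of a decomposition of $\LL$ into elements of
relative trace $0$ and $1$. These last two papers cover more pairs $(k,s)$ than
we do.

Our aim is a proof of the whole of Result \ref{btt} with no case analysis and
almost no computation. The new step is Lemma \ref{exist}, which writes down
$\beta$ and $\gamma$ from one non-cube of trace $1$. The other two steps are
known arguments in a shorter form. The identity (\ref{identity}) in Section 2 is
the factorization reached at the end of the proof in \cite{BTT}. We clear its
denominators, after which it can be checked at sight. The passage from $G_c$ to
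$F$ in Section 3 is the argument of \cite{BC}, arranged according to the two
$\K$-valued components of $F$, a point of view found in \cite{carlet}. Forms
$X^{r+1}+\omega Y^{r+1}$ with $\omega$ a non-cube also underlie the APN
functions of Zhou and Pott \cite{ZP}. No result from any of these papers is
assumed below.

\section{A Type of Quadratic Polynomials with no Zeros}

From now on $k$ is even and $\gcd(s,2k)=1$. By a \textit{cube} we mean the cube
of an element of $\LL$, so that non-cubes are nonzero.

Since $k$ is even and $s$ is odd, $3$ divides both $q-1$ and $r+1$. Also
$\gcd(r^2-1,q^2-1)=2^{\gcd(2s,2k)}-1=3$. Hence $\gcd(r+1,q^2-1)=3$, and
\begin{equation}
  \label{cubes}
  \text{the $(r+1)$-th powers in $\LL$ are exactly the cubes.}
\end{equation}

We let $\omega$ be \textit{any non-cube lying in $\K$}. There is always one,
namely $g^{q+1}$ for a primitive element $g$ of $\LL$. If $3\nmid k$, then
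$9\nmid q^2-1$, so the elements of order $3$, which lie in $\K$, are non-cubes.
Thus the setting of Result \ref{btt} is included.

\begin{theorem}
  \label{nozeros}
  If $\beta,\gamma\in\LL^*$ satisfy {\rm(\ref{pair})} and $c$ is given by
  {\rm(\ref{coef})}, then $G_c$ has no zeros in $\LL$.
\end{theorem}

\begin{proof}
We have
\begin{equation}
  \label{identity}
  G_c(y)=(\gamma y+\bar\gamma)^{r+1}+\omega(\beta y+\bar\beta)^{r+1}.
\end{equation}
Indeed, on the right the coefficients of $y^{r+1}$ and $y^r$ are
$\gamma^{r+1}+\omega\beta^{r+1}=1$ and
$\gamma^r\bar\gamma+\omega\beta^r\bar\beta=c$. As $\bar\omega=\omega$, the
constant term and the coefficient of $y$ are their conjugates, $1$ and $\bar c$.

Suppose that $G_c(y)=0$ with $y\in\LL$. Since $\omega$ is not a quotient of two
nonzero cubes, both brackets in (\ref{identity}) vanish. This gives
$\gamma^{q-1}=y=\beta^{q-1}$, contrary to (\ref{pair}).
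\end{proof}

\section{A Family of $5$-term APN Functions}

We first produce the coefficients.

\begin{lemma}
  \label{exist}
  There exist $\beta,\gamma\in\LL^*$ satisfying {\rm(\ref{pair})}.
\end{lemma}

\begin{proof}
The trace $z\mapsto z+\bar z$ maps $\LL$ onto $\K$, so $z+\bar z=1$ has $q$
solutions in $\LL$, none of them in $\K$. Each of them has $z^{q+1}=z^2+z$, and
therefore
\[
  z^{(q^2-1)/3}=(z^2+z)^{(q-1)/3}.
\]
The right side is a nonconstant polynomial of degree less than $q$, so it cannot
equal $1$ at all $q$ solutions. Hence some solution $z$ is a non-cube. Then one
of $\omega z$ and $\omega z^2$ is a cube. As $z^2$ is also a solution, we may
assume that $\omega z$ is a cube.

The element $\bar z/z=z^{q-1}$ is a cube as well. By (\ref{cubes}) there are
$\beta,\gamma\in\LL^*$ with
\[
  \beta^{r+1}=\frac1{\omega z},\qquad \gamma^{r+1}=\frac{\bar z}{z}.
\]
Then $\gamma^{r+1}+\omega\beta^{r+1}=(\bar z+1)/z=1$. Moreover
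$(\gamma/\beta)^{r+1}=\omega\bar z\notin\K$, so $\gamma/\beta\notin\K$, which
means that $\gamma^{q-1}\ne\beta^{q-1}$.
\end{proof}

\begin{theorem}
  \label{apn}
  Let $k$ be even, $\gcd(s,2k)=1$, and let $\omega\in\K$ be a non-cube. Then
  pairs $\beta,\gamma\in\LL^*$ satisfying {\rm(\ref{pair})} exist. For each of
  them and each $\delta\in\LL\setminus\K$, the function $F$ defined by
  {\rm(\ref{coef})} and {\rm(\ref{F})} is APN on $\LL$.
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{exist}. Write $F(x)=Q(x)+\delta x\bar x$, where
\[
  Q(x)=x^{r+1}+\bar x^{r+1}+cx\bar x^r+\bar c\,\bar xx^r\in\K,
\]
and fix $a\in\LL^*$. By Theorem \ref{nozeros},
$Q(a)=a^{r+1}G_c(\bar a/a)\ne0$. As $F$ is quadratic with $F(0)=0$, the map
\begin{align*}
  D(x)&=F(ax+a)+F(ax)+F(a)\\
      &=\bigl[Q(ax+a)+Q(ax)+Q(a)\bigr]+\delta\bigl[a\bar a(x+\bar x)\bigr]
\end{align*}
is additive, so it suffices to show that it has at most two zeros.

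Let $D(x)=0$. Both square brackets lie in $\K$ and $\delta$ does not, so
$x+\bar x=0$, that is, $x\in\K$. Since $Q(ta)=t^{r+1}Q(a)$ for $t\in\K$, we get
\[
  0=D(x)=\bigl((x+1)^{r+1}+x^{r+1}+1\bigr)Q(a)=(x^r+x)Q(a).
\]
Hence $x\in\gf_q\cap\gf_r=\gf_2$.
\end{proof}

Theorems \ref{nozeros} and \ref{apn} contain Result \ref{btt}, whose proof is
now complete. The construction also leads to a simple formula for $c$, in which
$\omega$ and $\beta$ no longer appear.

\begin{corollary}
  \label{trinomial}
  There exists $u\in\LL$ such that $u^{q+1}=1$ and $1+u^{r+1}$ is a non-cube.
  For any such $u$, put
  \[
    c=u^r+u^{r-1}+u^{-1}.
  \]
  Then $G_c$ has no zeros in $\LL$, and the function {\rm(\ref{F})} is APN for
  every $\delta\in\LL\setminus\K$.
\end{corollary}

\begin{proof}
Let $z$ be a non-cube with $z+\bar z=1$, as in the proof of Lemma \ref{exist}.
The element $\bar z/z$ lies in the group of $(q+1)$-th roots of unity, and
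$\gcd(r+1,q+1)=1$ because $3\nmid q+1$. So $\bar z/z=u^{r+1}$ for some $u$ in
this group, and $1+u^{r+1}=1/z$ is a non-cube.

For any $u$ as in the statement, expanding with $\bar u=u^{-1}$ gives
\[
  G_c(y)=(uy+\bar u)^{r+1}+(1+u^{r+1})(y+\bar u)^{r+1}.
\]
At a zero $y\in\LL$ we would have $uy=\bar u=y$, so $u=1$ and $1+u^{r+1}=0$,
which is a cube. Thus $G_c$ has no zeros, and this is the only property of $c$
used in the proof of Theorem \ref{apn}.
\end{proof}

\begin{remark}
  If $k\equiv\pm2\pmod{12}$, we may take for $u$ any element of order $5$.
  Indeed, $5$ divides $q+1$, and $r\equiv2$ or $3\pmod 5$, so $v=u^{r+1}$ has
  order $5$. Then $(1+v)^{q+1}=v+v^{-1}$ has order $3$. It is a non-cube since
  $3\nmid k$, and hence so is $1+v$. The resulting coefficient is $1+u^3$ or
  $1+u$. Therefore $c=1+\zeta$ works for every $\zeta$ of order $5$ and every
  $s$ coprime to $2k$.
\end{remark}

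\section{Conclusions}

We have reproved the theorem of Bracken, Tan and Tan with its original
coefficients. One non-cube of trace $1$ gives $\beta$ and $\gamma$, one identity
shows that $G_c$ has no zeros, and the APN property follows on separating the two
components of $F$. The hypothesis $3\nmid k$ serves only to make an element of
order $3$ a non-cube. With another non-cube of $\K$ in its place, the same proof
recovers the existence result of Qu, Tan and Li for all even $k$. The coefficient
can always be chosen as $c=u^{2^s}+u^{2^s-1}+u^{-1}$, with $u$ a suitable
$(2^k+1)$-th root of unity.

\begin{thebibliography}{9}

\bibitem{bluher}
A.~W. Bluher, On existence of Budaghyan--Carlet APN hexanomials,
\textit{Finite Fields Appl.} 24 (2013), 118--123; arXiv:1208.2346.

\bibitem{BTT}
C.~Bracken, C.~H. Tan and Y.~Tan, On a class of quadratic polynomials with no
zeros and its application to APN functions, \textit{Finite Fields Appl.} 25
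(2014), 26--36. Our numbering and description follow arXiv:1110.3177.

\bibitem{BC}
L.~Budaghyan and C.~Carlet, Classes of quadratic APN trinomials and hexanomials
and related structures, \textit{IEEE Trans. Inform. Theory} 54 (2008),
2354--2357.

\bibitem{carlet}
C.~Carlet, Relating three nonlinearity parameters of vectorial functions and
building APN functions from bent functions, \textit{Des. Codes Cryptogr.} 59
(2011), 89--109.

\bibitem{gologlu}
F.~G\"olo\u{g}lu, Almost perfect nonlinear trinomials and hexanomials,
\textit{Finite Fields Appl.} 33 (2015), 258--282; arXiv:1411.2981.

\bibitem{nyberg}
K.~Nyberg, Differentially uniform mappings for cryptography, in
\textit{Advances in Cryptology, EUROCRYPT '93}, Lecture Notes in Comput. Sci.
765, Springer, 1994, 55--64.

\bibitem{QTL}
L.~Qu, Y.~Tan and C.~Li, On the Walsh spectrum of a family of quadratic APN
functions with five terms, \textit{Sci. China Inf. Sci.} 57 (2014),
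doi:10.1007/s11432-013-4900-z.

\bibitem{ZP}
Y.~Zhou and A.~Pott, A new family of semifields with 2 parameters,
\textit{Adv. Math.} 234 (2013), 43--60.

\end{thebibliography}

\end{document}
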